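\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sH}{\mathsf H}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Chern classes of Read--Rezayi bundles\\ on the quasihole moduli space}
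\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dupont and Klevtsov computed the Chern character of the bundle of Laughlin states over the space $S^mC$ of quasihole positions on a Riemann surface $C$. We extend their theorem to the whole Read--Rezayi series, in which level one is the Laughlin state, level two is the Moore--Read state, and the quasiholes are non-abelian from level two on. For every curve and all numbers of particles and quasiholes, we prove that the states form a vector bundle on all of $S^mC$, diagonals included, and we compute its Chern character. Incomplete filling and several quasihole types are allowed. At complete filling, with enough particles, the answer is a deformation of the Verlinde formula. Its first Chern class displays the exchange exponents of both fusion channels. At every level $k\geq2$ the bundle is not projectively flat when $m$ is large.
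\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Laughlin quasihole bundle}

Let $C$ be a compact connected Riemann surface of genus $g$ and $L$ a line bundle of degree $d$ on it. Consider Laughlin states of $n$ particles with exponent $b$, and with quasiholes of order $c$ along a divisor $W\in S^mC$. Under the standing assumption $n,m>2g-1$, Dupont and Klevtsov \cite{DK} proved that these states form a vector bundle $V$ on $S^mC$, and that for $p=d-bn-cm-b(g-1)\geq0$
\begin{equation}\label{eq:DK}
\ch(V)=e^{-cn\xi}\sum_{0\leq j\leq i\leq g}\binom{n-g+p}{n-i}\binom{g-j}{i-j}b^{i-j}\frac{(-c^2\theta)^j}{j!}.
\end{equation}
Here $\xi$ is the class of the divisors through a given point, and $\theta$ is the pullback of the theta class. For $p=0$ the formula becomes $b^ge^{-c^2\theta/b-cn\xi}$. They interpret the two terms of the exponent as the statistical and the Aharonov--Bohm phases. They also note that an exponential Chern character is necessary for projective flatness, which is the geometric test of \cite{KZ1}.

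The analogous bundles over $\pic^dC$ were studied in \cite{KZ2,AD}, and the monodromy of Laughlin states in higher genus in \cite{Eum}. These computations, and the multilayer theorem of \cite{DK}, concern abelian states, which are the sections of a line bundle.

\subsection{Clustered wave-functions}

Fix a level $k\geq1$ and an integer $M\geq0$, and put $b=kM+2$. The Read--Rezayi states \cite{RR2}, of filling fraction $k/b$, are sections of $L^{\boxtimes n}$ of the local form
\begin{equation}\label{eq:local}
f(z_1,\dots,z_n)\prod_{\mu<\nu}(z_\mu-z_\nu)^M,\qquad f\text{ holomorphic and symmetric}.
\end{equation}
Their quasiholes come in types $l=1,\dots,k$. We record the positions by a point
\[
W=(W_1,\dots,W_k)\in B:=S^{m_1}C\times\dots\times S^{m_k}C .
\]
Put $c_{al}=\max(a+l-k,0)$, and write $z^{[a]}$ for $z$ repeated $a$ times. A \emph{state with quasiholes at $W$} is a section \eqref{eq:local} such that
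\begin{itemize}
\item[(A)] $f(z^{[k+1]},z_{k+2},\dots,z_n)=0$;
\item[(B)] for $1\leq a\leq k$, the function $z\mapsto f(z^{[a]},z_{a+1},\dots,z_n)$ vanishes on the divisor $\sum_lc_{al}W_l$, with multiplicities.
\end{itemize}
A condition that involves more than $n$ variables is void.

In the \emph{basic case} all quasiholes have type $1$. Then $B=S^mC$, and (B) says that $f$ vanishes when a cluster of $k$ particles meets $W$. For $k=1$ we get the Laughlin states with exponent $b$ and $c=1$. General $c$ is obtained by pulling back along $W\mapsto cW$. For $k=2$ we get the Moore--Read states \cite{MR}.

For $k\geq2$ the conditions are not divisorial, so the Kodaira vanishing argument of \cite{DK} does not apply. In particular it is not clear beforehand that the number of states stays constant when quasiholes collide.

\subsection{Main results}

Throughout, $g,n,m_l\geq0$ are arbitrary, and
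\[
m=\sum_lm_l,\qquad d_0=d-2(g-1)-M(n+g-1),\qquad p=kd_0-2n-\sum_l l\,m_l .
\]
For $k=1$ this is the $p$ of \eqref{eq:DK}. The case $p=0$ is called completely filled.

\begin{theorem}[The quasihole bundle]\label{thm:bundle}
Suppose $p\geq-1$. For every $W\in B$, the sheaf on $S^nC$ of states with quasiholes at $W$ has no higher cohomology. The spaces of states are the fibers of a vector bundle $V$ on $B$.
\end{theorem}

The bound on $p$ is sharp at every level. Take $M=0$, $n=1$, $p=-2$, and $m=m_k\geq g\geq1$. The states are then the sections of the bundle $L(-W_k)$ of degree $2g-2$, whose number jumps.

Let $U_a$ be the Chebyshev polynomials defined by $U_0=1$, $U_1=t$ and $U_{a+1}=tU_a-U_{a-1}$. Put $y=e^{-\xi}$, write a prime for $d/dt$, and set
\[
R=\frac{U_k^2-y}{U_kU_{k-1}},\qquad
J=\frac b2R'-\frac M2R\,\frac{U_k'}{U_k},\qquad
G=\frac{y}{2U_kU_{k-1}}\Big((b-M)\frac{U_k'}{U_k}-b\,\frac{U_{k-1}'}{U_{k-1}}\Big).
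\]
We denote by $[t^{-1}]$ the coefficient of $t^{-1}$ in the expansion at $t=\infty$.

\begin{theorem}[Chern character at any filling]\label{thm:general}
In the basic case with $p\geq-1$, we have $\ch(V)=[t^{-1}]\,\Phi$, where
\[
\Phi=R^{-p-1}\,U_k^{d_0-m}\,U_{k-1}^m\sum_{j=0}^gJ^{g-j}\,\frac{(-G\theta)^j}{j!}.
\]
\end{theorem}

For $k=1$ this gives \eqref{eq:DK} for all $b\geq2$ without any assumption on $n$ and $m$, provided $\binom Ns$ is read as the coefficient of $x^s$ in $(1+x)^N$ also when $N<0$.

At complete filling the coefficient can be evaluated. Put $t_j=2\cos\frac{j\pi}{k+2}$ for $1\leq j\leq k+1$, and
\[
T(t)=\frac{b^g}2\Big(\frac{U_k'}{U_{k-1}}\Big)^{g-1}U_k^{d_0-m}\,U_{k-1}^m\,e^{-\gamma(t)\theta},\qquad
\gamma(t)=\frac{b-M}{2b}-\frac{U_kU_{k-1}'}{2U_k'U_{k-1}}.
\]

\begin{theorem}[Chern character at complete filling]\label{thm:filled}
In the basic case suppose $p=0$ and $2n\geq(k-1)m+k(2g-1)$. Then
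\[
\ch(V)=\sum_{j:\ t_j\neq0}T(\tau_j)+T_0,
\]
where $\tau_j=t_j+O(\xi)$ is the power series solving $U_k(\tau_j)^2=e^{-\xi}$. If $k$ is odd, $T_0=0$. If $k$ is even, $T_0=\Res_{t=0}\Phi\,dt$, and this class lies in $H^{\geq m}(S^mC)$. If moreover $m\geq2g-1$, then $T_0$ is the sum of $T(\tau)$ over the two roots of $U_k(\tau)^2=y$ near $0$, a sum which is holomorphic at $y=1$.
\end{theorem}

For $k=1$ the hypothesis reads $n\geq g$, and it cannot be weakened. Smaller values of $n$ are covered by Theorem~\ref{thm:general}. To describe the terms of low degree, introduce the Verlinde sums and the constants
\[
N_i=\sum_{j=1}^{k+1}(-1)^{(j+1)d_0}\Big(\frac{2(k+2)}{4-t_j^2}\Big)^{g-1}t_j^{\,i},
\]
\[
\gamma_1=\frac1{2(k+2)}-\frac M{2b},\qquad\gamma_0=\gamma_1+\frac k{k+2},\qquad
\varsigma=\frac3{4(k+2)}-\frac{3M+4}{4b}.
\]
Let $\delta=(m+g-1)\xi-\theta$ be half the class of the diagonal of $S^mC$.

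\begin{corollary}[Statistics and the geometric test]\label{cor:stat}
Under the hypotheses of Theorem~\ref{thm:filled}, and for $m\geq3$, we have $\rk V=(b/2)^gN_m$ and
\[
c_1(V)=\Big(\frac b2\Big)^g\Big[\big(\gamma_0N_{m-2}+\gamma_1(N_m-N_{m-2})\big)\,\delta-N_m\Big(\frac db+(2g-2)\varsigma\Big)\xi\Big].
\]
If $k\geq2$ and $m$ is large enough in terms of $k$ and $g$, then $\ch(V)\neq\rk(V)\,e^{c_1(V)/\rk V}$. In particular $V$ is then not projectively flat.
\end{corollary}

Finally we allow all quasihole types. Let $\xi_l$ be the class $\xi$ of the factor $S^{m_l}C$. Let $\alpha_l^i,\beta_l^i$ be the degree one classes on this factor induced by a fixed symplectic basis of $H^1(C,\mathbb Z)$. Put $\theta_{ll'}=\sum_{i=1}^g\alpha_l^i\beta_{l'}^i$ and $y_a=\exp(-\sum_lc_{al}\xi_l)$. Define Laurent series $Q_a=t^a(1+O(t^{-2}))$ by
\begin{equation}\label{eq:Q}
Q_0=1,\qquad Q_1=t,\qquad Q_{a-1}Q_{a+1}=Q_a^2-y_a\quad(1\leq a\leq k).
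\end{equation}
With the $k\times k$ matrices $\mathsf c=(c_{al})$ and $K=(2\min(a,a')+Maa')$, set
\begin{equation}\label{eq:H}
\sH=K+\diag\Big(\frac{1-u_a}{u_a}\Big),\quad J=u_1\cdots u_k\det\sH,\quad
\Xi=\exp\Big(-\sum_{l,l'}(\mathsf c^T\sH^{-1}\mathsf c)_{ll'}\theta_{ll'}\Big).
\end{equation}

\begin{theorem}[Chern character with several quasihole types]\label{thm:types}
Suppose $p\geq-1$. With $u_a=y_a/Q_a^2$ and $R=Q_{k+1}/Q_k$,
\[
\ch(V)=[t^{-1}]\ R^{-p-1}\,Q_k^{d_0-m}\prod_{l=1}^kQ_{k-l}^{m_l}\ J^g\,\Xi .
\]
\end{theorem}

In the basic case $R$ and $J$ agree with the functions defined before.

The proofs use several ideas from earlier work. The filtration of Section~\ref{sec:states} is a relative version of the one of Feigin and Stoyanovsky \cite{FS}; see also \cite{FJKLM,AKS}. Its generators are symmetrized products of Laughlin factors, as in \cite{CGT}. The exact sequences of that section are sheaf versions of the Rogers--Selberg recursion \cite{CLM} and of sequences for fusion products \cite{FF}. Section~\ref{sec:vanishing} uses the relation between polynomials on spaces of extensions and rank two pairs, due to Thaddeus \cite{Th} and Bertram \cite{Be}, together with Teleman's Borel--Weil--Bott theorem \cite{Te}. The summation in Section~\ref{sec:GRR} follows the usual treatment of $Q$-systems \cite{KNT}.

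That the rank is governed by the Verlinde formula is expected from conformal field theory, and for $M=0$ and distinct points it is closely related to \cite{Th,Be}. The Chern character of Verlinde bundles on $\overline{\mathcal M}_{g,m}$, where colliding points bubble off, is computed in \cite{MOPPZ}. Quasihole spins were obtained from Chern numbers on the sphere in \cite{Read}. Our contribution is the bundle on the whole symmetric power and its full Chern character. We make no claim about the curvature of the Berry connection.

\section{Clustered wave-functions with localized quasiholes}\label{sec:states}

\subsection{Geometric setting}

The local sections \eqref{eq:local} form a line bundle $L_{n,M}$ on $S^nC$. We write $L^{(n)}=L_{n,0}$. Conditions (A) and (B) define a coherent ideal sheaf $\cI_W$ on $S^nC$. With the universal divisors in place of $W$, they define a coherent ideal sheaf $\cI$ on $S^nC\times B$. The sheaf of states is $\cL_W=L_{n,M}\otimes\cI_W$, and we put
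\[
V=\pi_*(L_{n,M}\otimes\cI),\qquad\pi:S^nC\times B\to B .
\]
Let $D_i=\sum_{l>k-i}W_l$. Then
\[
0\leq D_1\leq\dots\leq D_k,\qquad D_1+\dots+D_a=\sum_lc_{al}W_l,\qquad p=kd_0-2n-\sum_i\deg D_i .
\]
Every increasing chain of effective divisors arises in this way.

Local arguments take place in the analytic topology. We use a coordinate $z$ that embeds a neighborhood of all the points involved into $\mathbb C$. Then $D_i$ is given by a monic polynomial $P_i(z)$, and $P_i$ divides $P_{i+1}$.

\subsection{Filtration by multilayer states}

Let $\lambda$ be a partition of $n$ with $n_a$ parts equal to $a$. Put $X_\lambda=\prod_aS^{n_a}C$, and let $\varphi_\lambda:X_\lambda\to S^nC$ be the finite map $(x_\mu)\mapsto\sum\lambda_\mu x_\mu$. If $\lambda_1\leq k$, let $\Delta_\lambda\subset X_\lambda\times B$ be the divisor with local equation
\[
\Pi_\lambda=\prod_{\mu<\nu}(x_\mu-x_\nu)^{2\min(\lambda_\mu,\lambda_\nu)}\prod_\mu P_1(x_\mu)\cdots P_{\lambda_\mu}(x_\mu).
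\]
For a coloring $\kappa:\{1,\dots,n\}\to\{1,\dots,k\}$, put
\[
\Psi_\kappa=\prod_{\mu<\nu,\ \kappa(\mu)=\kappa(\nu)}(z_\mu-z_\nu)^2\prod_\mu P_{\kappa(\mu)}(z_\mu).
\]

\begin{proposition}\label{prop:filt}
The sheaf $\cI$ has a finite filtration with quotients $\varphi_{\lambda*}\cO(-\Delta_\lambda)$, one for each partition $\lambda$ of $n$ with $\lambda_1\leq k$. It is locally generated by the symmetrizations $\Sym(h\Psi_\kappa)$, with $h$ a polynomial in $z_1,\dots,z_n$. The same holds for each $\cI_W$. Moreover $\cI$ is flat over $B$, and its fiber at $W$ is $\cI_W$.
\end{proposition}

\begin{proof}
The next two paragraphs apply both over $B$ and at a fixed $W$. Order the partitions of $n$ lexicographically. Let $\cI_{\leq\lambda}$ consist of the $f\in\cI$ with $\varphi_{\lambda'}^*f=0$ for all $\lambda'>\lambda$. The quotients of this filtration are the images $\varphi_\lambda^*\cI_{\leq\lambda}$. By (A) they vanish when $\lambda_1>k$.

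Let $\lambda_1\leq k$ and $f\in\cI_{\leq\lambda}$. Take two parts $a\geq a'$ of $\lambda$, and keep the other variables clustered according to $\lambda$. Of the $a+a'$ remaining variables, set $j$ equal to $x+\varepsilon$ and the others equal to $x$. Their power sums centered at $x$ are $j\varepsilon,j\varepsilon^2,\dots$. Hence the coefficient of $\varepsilon^s$ in $f$ is a polynomial in $j$ of degree at most $s$. It vanishes for $0\leq j<a'$ and for $a<j\leq a+a'$, because the resulting partition is then larger than $\lambda$. These are $2a'$ values, so the polynomial is zero if $s<2a'$. Thus $\varphi_\lambda^*f$ is divisible by each factor $(x_\mu-x_\nu)^{2\min(\lambda_\mu,\lambda_\nu)}$. By (B) it is divisible by each $P_1(x_\mu)\cdots P_{\lambda_\mu}(x_\mu)$. These factors are pairwise coprime, so $\Pi_\lambda$ divides $\varphi_\lambda^*f$.

Conversely, $\Psi_\kappa$ vanishes unless coinciding variables have distinct colors. Since $P_i$ divides $P_{i+1}$, this shows that $\Sym(h\Psi_\kappa)\in\cI$. Choose $\kappa$ with $\#\{\mu:\lambda_\mu\geq i\}$ variables of color $i$. Any $j$ clusters, each without a repeated color, then contain at most $\lambda_1+\dots+\lambda_j$ variables. So $\Sym(h\Psi_\kappa)\in\cI_{\leq\lambda}$. In a nonzero term of its pullback to $X_\lambda$, equality holds for the first $j$ clusters for every $j$. This forces the cluster $\mu$ to carry the colors $1,\dots,\lambda_\mu$, and then $\Psi_\kappa$ becomes $\Pi_\lambda$. Take for $h$ a polynomial in the power sums of the separate colors. In every nonzero term these power sums become $\sum_{\lambda_\mu\geq i}x_\mu^s$, and the latter generate all polynomials invariant under $\prod_a\mathfrak S_{n_a}$. So our elements generate $\varphi_{\lambda*}\cO(-\Delta_\lambda)$. This proves the statements on quotients and generators.

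The quotients are flat over $B$. Hence $\cI$ is flat, and its filtration restricts to a filtration of each fiber. The natural map from the fiber to $\cI_W$ is an isomorphism on the quotients, hence an isomorphism.
\end{proof}

\subsection{An exact sequence at a quasihole}

Fix $W$ and a point $w\in C$. Let $q=(q_1\leq\dots\leq q_k)$ be the multiplicities of $D_1,\dots,D_k$ at $w$. We write $\cI_n(q)$ for $\cI_W$, and we vary $q$ while keeping the multiplicities at the other points. The generators show that
\begin{equation}\label{eq:twist}
L^{(n)}\otimes\cI_n(q_1+1,\dots,q_k+1)\cong L(-w)^{(n)}\otimes\cI_n(q).
\end{equation}
The two sides have the same $p$.

\begin{lemma}\label{lem:seq}
Suppose that exactly $r\geq1$ entries of $q$ are zero, and let $\iota:S^{n-r}C\to S^nC$ add $rw$. There is an exact sequence
\[
0\to\cI_n(q')\to\cI_n(q)\to\iota_*\cI_{n-r}(q'')\to0 .
\]
Here $q'$ is obtained by raising $q_r$ to $1$ and lowering by one the first entry that is at least $2$, if there is one. The sequence $q''$ is obtained by replacing each $0$ by $2$ and reordering. The last term is zero if $n<r$.
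\end{lemma}

\begin{proof}
In Proposition~\ref{prop:filt} we may let $h$ be any holomorphic germ along a fiber of $C^n\to S^nC$. Locally $S^nC$ is a product of symmetric powers of disjoint discs, and the factors of $\Psi_\kappa$ that link different discs are units. So the ideals are exterior products of the ideals attached to the discs. We may therefore assume that all variables lie in one disc centered at $w=0$, and that $P_i=z^{q_i}$.

Setting $r$ variables to zero kills $\Psi_\kappa$ unless they carry the colors $1,\dots,r$, once each. In that case each remaining variable of these colors acquires a factor $z_\mu^2$. So restriction maps $\cI_n(q)$ into $\cI_{n-r}(q'')$. In a generator of the latter, we may average $h$ and assume that it is a polynomial in the power sums of the colors. Adding one variable to each of the colors $1,\dots,r$ gives an element of $\cI_n(q)$ that restricts to a positive multiple of this generator. Thus restriction is onto.

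Suppose that $f$ vanishes when $r$ variables are zero, and let $a\geq r$. Each monomial of $f$ then involves at least $a-r+1$ of the variables $z_1,\dots,z_a$. Hence $f(z^{[a]},\dots)=O(z^{a-r+1})$. For $a=r$ this property is equivalent to the vanishing. So the kernel is defined by (A) and the orders of vanishing $\max(q_1+\dots+q_a,\,a-r+1)$. These are the partial sums of $q'$.
\end{proof}

\section{Vanishing of the higher direct images}\label{sec:vanishing}

Until Section~\ref{sec:proofbundle} we take $M=0$. Call $W$ \emph{simple} if $W_1+\dots+W_k$ is reduced. Choose then a finite set $\Sigma$ containing its support. At $w\in\Sigma$ we have $q=(0^{[r_w]},1^{[k-r_w]})$ with $0\leq r_w\leq k$. By the last paragraph of the proof above, given (A), condition (B) says that $f$ vanishes when $r_w+1$ particles are at $w$.

Fix $w\in\Sigma$, and write $\cL(n,L,r)$ for the sheaf of states with $r_w=r$. For $1\leq r\leq k$, Lemma~\ref{lem:seq} and \eqref{eq:twist} give
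\begin{equation}\label{eq:RS}
0\to\cL(n,L,r-1)\to\cL(n,L,r)\to\iota_*\cL(n-r,L(-w),k-r)\to0 .
\end{equation}
The three terms have parameters $p-1$, $p$ and $p$. The main step is the following.

\begin{proposition}\label{prop:onto}
If $p\geq0$, the sequence \eqref{eq:RS} is exact on global sections.
\end{proposition}

We prove it by realizing the three spaces of sections on stacks of rank two pairs.

\subsection{Rank two bundles}

For a line bundle $\Lambda$ on $C$, let $\fB_\Lambda$ be the smooth stack of rank two bundles $E$ with an isomorphism $\det E\cong\Lambda$. It carries the perfect complex $F=R\Gamma(C,E)$ of rank $\chi=\deg\Lambda+2-2g$ and the line bundle $\cD=(\det F)^{-1}$. For each $x\in C$ it carries the rank two bundle $E_x$, which has trivial determinant.

The Hecke stack at $x$ classifies inclusions $E'\subset E$ whose quotient is a line $\cQ$ placed at $x$. It is a $\mathbb P^1$-bundle over $\fB_\Lambda$, and for $j\geq0$ the direct image of $\cQ^j$ there is $\Sym^jE_x$. It is also a $\mathbb P^1$-bundle over $\fB_{\Lambda(-x)}$, where the direct image of $\cQ^{-j}$ is $\Sym^jE'_x$. In both cases there are no higher direct images. If $\cD'$ is the line bundle $\cD$ of $E'$, then $\cD'=\cD\otimes\cQ$, so
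\begin{equation}\label{eq:hecke}
\cD^h\otimes\cQ^j\cong\cD'^{\,h}\otimes\cQ^{-(h-j)} .
\end{equation}

We use the case $G=SL_2$ of Teleman's theorem \cite{Te}, in the following form.

\medskip\noindent
(T) \emph{For $h\geq0$, distinct points $x_i$ and integers $a_i\geq0$, the cohomology of $\cD^h\otimes\bigotimes_i\Sym^{a_i}E_{x_i}$ on $\fB_\Lambda$ vanishes outside the degree $\sum_i\lfloor a_i/(h+2)\rfloor$.}
\medskip

\noindent
Teleman states it for trivial $\Lambda$: the cohomology is zero if $h+2$ divides some $a_i+1$, and otherwise it lies in the degree given by the affine Weyl lengths, which is the degree above. Tensoring $E$ with a line bundle does not change $\cD$ or the $E_x$ up to isomorphism, so (T) holds when $\deg\Lambda$ is even. The odd case follows from \eqref{eq:hecke} with $j=0$ at one more point.

Put $E^\Sigma=\bigotimes_{w\in\Sigma}\Sym^{r_w}E_w$.

\begin{lemma}\label{lem:amp}
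Let $h\geq k-1$, $j\geq0$, and let $N$ be a line bundle on $C$. Then
\[
H^i\big(\fB_\Lambda,\cD^h\otimes E^\Sigma\otimes R\Gamma(C,E\otimes N)^{\otimes j}\big)=0\qquad\text{for }i>j .
\]
\end{lemma}

\begin{proof}
Fix $i>j$. The group is $H^i(\fB_\Lambda\times C^j,\mathcal E)$ for the vector bundle $\mathcal E=\cD^h\otimes E^\Sigma\otimes(E\otimes N)^{\boxtimes j}$.

We first replace $\fB_\Lambda$ by a proper stack. Add the choice of a line in the fiber of $E$ at $\nu$ points, with $\nu$ odd. This is an iterated $\mathbb P^1$-bundle, so it changes no cohomology. For the parabolic weights $0,\frac12$, a line subbundle of degree $a$ containing $\nu'$ of the lines destabilizes if $2a-\deg\Lambda+\nu'>\nu/2$. Equality cannot occur. The stable locus is therefore a $\mu_2$-gerbe over a projective variety \cite{MS}. The objects with such a subbundle form a family of dimension $2g-2-(2a-\deg\Lambda)+\nu-\nu'$, in a smooth stack of dimension $3g-3+\nu$. So the unstable locus has codimension greater than $g-1+\nu/2$. For large $\nu$, removing it changes the cohomology of neither $\mathcal E$ nor its restrictions $\mathcal E_x$, $x\in C^j$, in degrees at most $i$. After this replacement the direct images $\mathcal R^s$ of $\mathcal E$ on $C^j$ are coherent, and $\mathcal R^s$ vanishes near $x$ whenever $H^s(\mathcal E_x)=0$.

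Suppose that the point $z\in C$ occurs $\mu_z$ times in $x$. Then $\mathcal E_x$ is a sum of bundles as in (T), with exponent at most $\mu_z$ at $z\notin\Sigma$ and at most $\mu_w+h+1$ at $w\in\Sigma$. Its cohomology therefore vanishes above the degree
\[
\sum_{z\notin\Sigma,\ \mu_z>0}(\mu_z-1)+\sum_{w\in\Sigma}\mu_w .
\]
This is the codimension of the stratum of $x$, when $C^j$ is stratified by coincidences among the coordinates and with $\Sigma$. So for $s\leq i$ the support of $\mathcal R^s$ has dimension at most $j-s<i-s$. Hence $H^{i-s}(C^j,\mathcal R^s)=0$, and the Leray spectral sequence gives the claim.
\end{proof}

\subsection{Rank two pairs}

Let $\fP_\Lambda\to\fB_\Lambda$ classify the pairs $(E,\ell)$, where $\ell\subset H^0(C,E)$ is a line, and put $\cO(1)=\ell^{-1}$. The obstructions to deforming a pair lie in the cokernel of $H^1(\mathrm{End}_0E\otimes\ell)\to H^1(E)$. This cokernel is zero, because $\mathrm{End}_0E\otimes\ell\to E$ is generically onto. So $\fP_\Lambda$ is smooth of the expected dimension $3g-3+\chi-1=\deg\Lambda+g-2$.

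If the section vanishes on a divisor $Z$ of degree $j$, then $E$ is an extension of $\Lambda(-Z)$ by $\cO(Z)$. These pairs form a family of dimension $j+(\deg\Lambda-2j+g-1)-1$, so they have codimension $j$. Put
\[
\cN(\Lambda,r,p)=\cD^k\otimes E^\Sigma\otimes\cO(p),
\]
where again only $r=r_w$ at the chosen point is displayed.

\begin{lemma}\label{lem:pairs}
If $p\geq-1$, then $H^i(\fP_\Lambda,\cN(\Lambda,r,p))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Restrict to the quasi-compact open substack of $\fB_\Lambda$ where all line subbundles have degree less than a large integer $a>\deg\Lambda$. The codimension of its complement tends to infinity with $a$. The same holds in $\fP_\Lambda$, since over the complement every section has at least $a$ zeros. So for large $a$ the restriction does not affect the cohomology groups below in a given degree.

We may now write $F=[F^0\to F^1]$ with vector bundles of ranks $f_0\geq2$ and $f_1$. The stack of pairs is the zero locus of a section of $F^1(1)$ on the bundle of lines in $F^0$, and it has the expected codimension. So its sheaf $\cO(p)$ is resolved by the Koszul complex, with $\bigwedge^j(F^1)^\vee(p-j)$ in degree $-j$.

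Push this complex down to $\fB_\Lambda$. The terms with $j\leq p$ give $\Sym^p(F^\vee)$. The other terms have only top direct images. Put $s=-\chi-p$. The term $j=f_1-i$ then gives $\det F\otimes\bigwedge^iF^1\otimes\Sym^{s-i}F^0$ in degree $i+\chi-1$. Hence the derived direct image of $\cO(p)$ is an extension of
\[
\cD^{-1}\otimes\Sym^s(F)[s+p+1]\qquad\text{by}\qquad\Sym^p(F^\vee),
\]
where negative symmetric powers are zero.

Symmetric powers are direct summands of tensor powers, and $F^\vee=R\Gamma(C,E\otimes\omega_C\otimes\Lambda^{-1})[1]$. Tensor with $\cD^k\otimes E^\Sigma$. By Lemma~\ref{lem:amp} with $h=k-1$, the first complex has cohomology in degrees at most $-p-1\leq0$. By the same lemma with $h=k$, the second has cohomology in degrees at most $0$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $\Lambda=L\otimes\omega_C^{-1}(-\Sigma)$, let $n$ be any integer, and let $p=kd_0-2n-\sum_{w\in\Sigma}(k-r_w)$. Then
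\[
H^0(\fP_\Lambda,\cN(\Lambda,r,p))\cong H^0(S^nC,\cL(n,L,r)),
\]
where the right side is zero if $n<0$.
\end{lemma}

\begin{proof}
For $z\in C$, let $\mathrm{ev}_z\in H^0(L)^\vee$ be evaluation at $z$, defined up to a scalar. On the dense open substack $\fP^0$ where the section has no zero, we have an extension
\[
0\to\ell\otimes\cO_C\to E\to\ell^{-1}\otimes\Lambda\to0,
\]
and so $\cD\cong\ell^{\deg\Lambda}$. Pass to the affine bundle over $\fP^0$ of retractions $E_w\to\ell$, $w\in\Sigma$. An extension with retractions is classified by an element of
\[
\ell^2\otimes H^1(\Lambda^{-1}(-\Sigma))=\ell^2\otimes H^0(L)^\vee .
\]
More precisely, the affine bundle is the quotient stack of $H^0(L)^\vee$ by $H^0(\Lambda^{-1}(-\Sigma))\rtimes\mathbb G_m$, where the first factor acts trivially and the second scales $\ell$. Changing the retraction at $w$ translates the class along $\mathrm{ev}_w$.

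Evaluation on retractions identifies $\Sym^{r_w}E_w$ with the $\ell^{r_w}$-valued polynomials of degree at most $r_w$ on the affine line of retractions. We also have $k\deg\Lambda+\sum r_w-p=2n$. So the sections of $\cN$ over $\fP^0$ are the homogeneous polynomials $P$ of degree $n$ on $H^0(L)^\vee$ that have degree at most $r_w$ in the direction $\mathrm{ev}_w$, for each $w\in\Sigma$.

We now determine which of them extend. Let $z\notin\Sigma$, and take a pair $(E',\ell)$ without zeros, of determinant $\Lambda(-z)$, with retractions over $\Sigma$. The Hecke modifications $E\supset E'$ at $z$ define a map $\mathbb P^1\to\fP_\Lambda$. For exactly one of them, say $\infty$, the section vanishes at $z$. The others are obtained from one another by regluing at $z$ with $\left(\begin{smallmatrix}1&u/\zeta\\0&1\end{smallmatrix}\right)$, where $\zeta$ is a coordinate centered at $z$. This translates the class by $u\,\mathrm{ev}_z$. On this $\mathbb P^1$ the bundles $\ell$ and $E_w$ are constant, and $\cD\cong\cQ^{-1}$ has degree one. So the section is regular at $\infty$ exactly when $P$ has degree at most $k$ in $u$.

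Every line of direction $\mathrm{ev}_z$ arises in this way. Every pair with a single simple zero, located outside $\Sigma$, is the point $\infty$ of such a family, and these pairs are dense in the divisorial part of $\fP_\Lambda\setminus\fP^0$. Since $\fP_\Lambda$ is smooth, the section extends if and only if $\partial_{\mathrm{ev}_z}^{k+1}P=0$ for all $z\notin\Sigma$, and hence for all $z$.

Finally, $P\mapsto f=\partial_{\mathrm{ev}_{z_1}}\cdots\partial_{\mathrm{ev}_{z_n}}P$ identifies $\Sym^nH^0(L)$ with $H^0(S^nC,L^{(n)})$. The vectors $\mathrm{ev}_z$ span $H^0(L)^\vee$, so the conditions on $P$ become (A) and (B).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onto}]
Pull the Hecke stack at $w$ back to $\fP_\Lambda$. The composition $\ell\to E_w\to\cQ$ is a section of $\cQ(1)$ that is not identically zero on any component. Its zero divisor classifies the data $E'\subset E$, $\ell\subset H^0(E')$. So this divisor is the pullback of the Hecke stack to $\fP_{\Lambda(-w)}$.

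Tensor the exact sequence of this divisor with $\cD^k\otimes\cQ^r(p)$ and with the factors of $E^\Sigma$ at the other points. By \eqref{eq:hecke}, the long exact sequence relates the cohomology of
\[
\cN(\Lambda,r-1,p-1),\qquad\cN(\Lambda,r,p),\qquad\cN(\Lambda(-w),k-r,p).
\]
The first has $H^1=0$ by Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:sections}, the dimension of $H^0$ is therefore additive in \eqref{eq:RS}, which proves the proposition.
\end{proof}

\subsection{Construction of the quasihole bundle}\label{sec:proofbundle}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
By flatness (Proposition~\ref{prop:filt}) and base change, it suffices to prove the vanishing.

\emph{Step 1: $M=0$ and $W$ is simple.} We use induction on $n$, the case $n=0$ being trivial. Add to $\Sigma$ a point $w$ that carries no quasihole. By \eqref{eq:twist}, $\cL_W=\cL(n,L,k)\cong\cL(n,L(w),0)$. Apply \eqref{eq:RS} to $L(w)$ with $r=1,\dots,k$. The middle and right terms have parameter $p+r\geq0$. The right terms have no higher cohomology, by induction. So Proposition~\ref{prop:onto} gives
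\[
H^i(\cL_W)\cong H^i(\cL(n,L(w),k))=H^i(\cL_W\otimes\cO(w)^{(n)})\qquad(i>0).
\]
We can repeat this any number of times. Since $\cO(w)^{(n)}$ is ample, Serre vanishing gives $H^i(\cL_W)=0$.

\emph{Step 2: $M=0$ and $W$ is arbitrary.} We use induction on $n$, and for fixed $n$ on the sum of all $q_i^2$ over all points. If $q_1\geq1$ at some point, \eqref{eq:twist} lowers this sum. Otherwise, if $W$ is not simple, there is a point with $q_1=0$ and $q_k\geq2$. Apply Lemma~\ref{lem:seq} there. Both outer terms have the same $p$ as the middle one. The left term has a smaller sum of squares, and the right term has fewer particles.

\emph{Step 3: $M>0$.} Let $\mathrm{aj}:S^nC\to\pic^nC$ be the Abel--Jacobi map, and let $N$ have degree $n+g-1$. The line bundle $N_{n,1}$ has fiber $\det H^0(N|_Z)\cong\det R\Gamma(N(-Z))^{-1}$ at $Z$. So it is the pullback of a theta bundle $\Theta$. Therefore
\[
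\cL_W=\mathcal F\otimes\mathrm{aj}^*\Theta^M,\qquad\mathcal F=(L\otimes N^{-M})^{(n)}\otimes\cI_W .
\]
The sheaf $\mathcal F$ is a sheaf of states with $M=0$ and with the same $d_0$ and $p$. So are its twists by the line bundles in $\widehat A=\pic^0(\pic^nC)$, since these twists change $L$ by a line bundle of degree zero. By Step 2 they have no higher cohomology, and their sections form a vector bundle $\widehat{\mathcal F}$ on $\widehat A$.

Since $\Theta^M$ is ample, Mukai's inversion theorem \cite{Mu} shows that it is the Fourier--Mukai transform of $\mathcal G[g]$ for a vector bundle $\mathcal G$ on $\widehat A$. Base change and the projection formula give
\[
H^i(S^nC,\cL_W)=H^{i+g}(\widehat A,\widehat{\mathcal F}\otimes\mathcal G).
\]
This is zero for $i>0$, because $\dim\widehat A=g$.
\end{proof}

\section{Applying the Grothendieck--Riemann--Roch theorem}\label{sec:GRR}

By Theorem~\ref{thm:bundle} and Proposition~\ref{prop:filt},
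\[
\ch(V)=\sum_{\lambda}\ch(R\pi_*\cL_\lambda),\qquad\cL_\lambda=\varphi_\lambda^*L_{n,M}\otimes\cO(-\Delta_\lambda),
\]
where $\pi$ now denotes $X_\lambda\times B\to B$. The individual line bundles $\cL_\lambda$ may have higher cohomology.

\subsection{Cohomology classes and the contribution of one partition}

We recall some formulas from \cite{Mac,ACGH} that hold for all $n\geq0$. Half the diagonal of $S^nC$ has class $(n+g-1)\xi-\theta$. The incidence divisor in $S^{n_1}C\times S^{n_2}C$ has class $n_2\xi_1+n_1\xi_2-\theta_{12}-\theta_{21}$. The Todd class is
\[
\td(S^nC)=\Big(\frac\xi{1-e^{-\xi}}\Big)^{n-g+1}\exp\Big(\frac\theta{e^\xi-1}-\frac\theta\xi\Big).
\]
For a class $\omega$ on $\pic^nC$ and a power series $f$, Poincar\'e's formula gives
\[
\int_{S^nC}f(\xi)\,\omega=\Res_{s=0}\frac{f(s)\,ds}{s^{n-g+1}}\int_{\pic^nC}\omega\,e^{\theta/s}.
\]

\begin{lemma}\label{lem:piece}
Regard $u_1,\dots,u_k$ in \eqref{eq:H} as independent variables. Put $\Gamma=(\min(a,a'))$ and $p_a=ad_0-\sum_lc_{al}m_l-2\sum_{a'}\Gamma_{aa'}n_{a'}$. Then
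\[
\ch(R\pi_*\cL_\lambda)=[u_1^{n_1}\cdots u_k^{n_k}]\ J^g\,\Xi\,\prod_ay_a^{n_a}(1-u_a)^{-p_a-1}.
\]
\end{lemma}

Note that $J$ is a polynomial with constant term $1$, and that $\sH^{-1}$ is a matrix of power series.

\begin{proof}
Mark the classes of the factors $S^{n_a}C$ with a hat. We have $c_1(L_{n,M})=M\theta+(d_0+2g-2)\xi$. The map $\varphi_\lambda$ pulls $\xi,\alpha^i,\beta^i$ back to $\sum a\hat\xi_a$, $\sum a\hat\alpha^i_a$, $\sum a\hat\beta^i_a$. Subtracting the class of $\Delta_\lambda$ gives, in vector notation,
\[
c_1(\cL_\lambda)=\sum_ap_a\hat\xi_a-\sum_{a,l}n_ac_{al}\xi_l+\sum_{i=1}^g\Big((\hat\alpha^i)^TK\hat\beta^i+(\hat\alpha^i)^T\mathsf c\,\beta^i+(\alpha^i)^T\mathsf c^T\hat\beta^i\Big).
\]
Apply Grothendieck--Riemann--Roch, and Poincar\'e's formula with a variable $s_a$ on each factor. The factors $e^{\theta/s}$ cancel against the Todd classes. What remains of the exponential in the Todd classes replaces $K$ by $K+\diag(1/(e^{s_a}-1))$. This matrix is $\sH$ for $u_a=1-e^{-s_a}$.

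For each $i$, completing the square in the odd variables $\hat\alpha^i,\hat\beta^i$, as in \cite{DK}, gives the integral $\det\sH\cdot\exp(-(\alpha^i)^T\mathsf c^T\sH^{-1}\mathsf c\,\beta^i)$. Hence
\[
\ch(R\pi_*\cL_\lambda)=\Res_{s=0}\ (\det\sH)^g\,\Xi\,\prod_a\frac{y_a^{n_a}e^{p_as_a}\,ds_a}{u_a^{n_a-g+1}} .
\]
Now substitute $ds_a=du_a/(1-u_a)$.
\end{proof}

\subsection{Summation over partitions}

Let $Q_a$ be given by \eqref{eq:Q}. Put $u_a=y_a/Q_a^2$, $R=Q_{k+1}/Q_k$ and $Z_a=Q_a/R^a$. Then $Z_0=1$, $Z_{k+1}=Z_k$ and $1-u_a=Z_{a-1}Z_{a+1}/Z_a^2$. Telescoping gives
\begin{equation}\label{eq:tele}
\prod_{a'=1}^k(1-u_{a'})^{\min(a,a')}=Z_a^{-1}\qquad(0\leq a\leq k).
\end{equation}

\begin{lemma}\label{lem:det}
With these values of $u_a$, we have $J=\frac b2R'-\frac M2R\,Q_k'/Q_k$. In particular the value $J_0$ of $J$ at $M=0$ is $R'$.
\end{lemma}

\begin{proof}
The matrix $\Gamma$ has determinant one, and its inverse is tridiagonal. So $J=\det A_M$ for $A_M=\diag(u_a)\,\sH\,\Gamma^{-1}$. With the conventions $v_0=0$ and $v_{k+1}=v_k$,
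\[
(A_Mv)_a=2v_a-(1-u_a)(v_{a-1}+v_{a+1})+Mau_av_k .
\]
Let $\eta_a=Q_a'/Q_a$. Differentiating \eqref{eq:Q} gives $2\eta_a=(1-u_a)(\eta_{a-1}+\eta_{a+1})$. Also $\eta_0=0$ and $\eta_{k+1}-\eta_k=R'/R$. So $A_0$ maps $(\eta_1,\dots,\eta_k)$ to $(0,\dots,0,(1-u_k)R'/R)$. Cramer's rule for the first coordinate gives $J_0\eta_1=\prod_a(1-u_a)\,R'/R$. Here $\eta_1=1/t$, and the product is $R/t$ by \eqref{eq:tele}. Hence $J_0=R'$.

The vector $v_a=\frac12(a-\eta_aR/R')$ satisfies both conventions, and $(A_0v)_a=au_a$. Since $A_M-A_0$ has rank one, we get $J=J_0(1+Mv_k)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
We use the Lagrange--Good formula \cite{Good}. For power series $f$ and $\phi_a$ with $\phi_a(0)$ invertible, it reads
\[
\sum_{n_1,\dots,n_k\geq0}\prod_ax_a^{n_a}\ [u_1^{n_1}\cdots u_k^{n_k}]\Big(f\prod_a\phi_a^{n_a}\Big)=\frac{f(u)}{\det(\delta_{aa'}-u_{a'}\partial_{a'}\log\phi_a)},
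\]
where the right side is evaluated at the unique formal solution of $u_a=x_a\phi_a(u)$. Take $x_a=x^a$ and $\phi_a=y_a\prod_{a'}(1-u_{a'})^{2\Gamma_{aa'}}$. The determinant is then $J_0/\prod_a(1-u_a)$. Summing Lemma~\ref{lem:piece} over $\sum an_a=n$, with $d_0$ held fixed, we obtain
\[
\ch(V)=[x^n]\ \frac{J^g\,\Xi}{J_0}\prod_a(1-u_a)^{-ad_0+\sum_lc_{al}m_l}.
\]
Substitute $x=R^{-2}=t^{-2}+\cdots$. By \eqref{eq:tele}, the formal solution is $u_a=x^ay_a/Z_a^2=y_a/Q_a^2$. Since $c_{al}=a-\min(a,k-l)$, the same identity turns the last product into
\[
Z_k^{d_0-m}\prod_lZ_{k-l}^{m_l}=R^{-2n-p}\,Q_k^{d_0-m}\prod_lQ_{k-l}^{m_l}.
\]
The coefficient $[t^{-1}]R^jR'$ is $1$ for $j=-1$ and $0$ otherwise. So $[x^n]f(x)=[t^{-1}]\,f(R^{-2})R^{2n-1}R'$ for any power series $f$. The factor $R'$ cancels $J_0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Here $y_a=1$ for $a<k$, and $y_k=y$. Since $U_a^2-U_{a-1}U_{a+1}=1$, we have $Q_a=U_a$ for $a\leq k$. So $R$ is as stated, and so is $J$, by Lemma~\ref{lem:det}. We also have $\Xi=\exp(-(\sH^{-1})_{kk}\theta)$. By Cramer's rule, $J(\sH^{-1})_{kk}$ is $u_k$ times the determinant $J$ of level $k-1$. Lemma~\ref{lem:det} at that level gives
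\[
J(\sH^{-1})_{kk}=\frac y{U_k^2}\Big(\frac{b-M}2\Big(\frac{U_k}{U_{k-1}}\Big)'-\frac M2\,\frac{U_kU_{k-1}'}{U_{k-1}^2}\Big)=G .
\]
For $k=1$ the bracket and the empty determinant both equal $1$. Expand $J^ge^{-G\theta/J}$ using $\theta^{g+1}=0$.
\end{proof}

\subsection{The completely filled case}

\begin{proof}[Proof of Theorem~\ref{thm:filled}]
Expanded in the nilpotent classes $\xi$ and $\theta$, the function $\Phi$ is rational in $t$, and $\ch(V)$ is the sum of its finite residues. Its poles lie among the zeros of $U_k$ and of $U_k^2-1=U_{k-1}U_{k+1}$. Each $U_a$ has simple zeros, and those of $U_{k+1}$ are the $t_j$. Since $U_{k-1}+U_{k+1}=tU_k$, the polynomials $U_{k-1}$ and $U_{k+1}$ can only share the zero $t=0$. They do so exactly when $k$ is even.

\emph{Zeros of $U_k$.} Here $R^{-1}$ has a simple zero, and $J$ and $G$ have at most double poles. So $\Phi$ has order at least $d_0-m+1-2g$. Since $kd_0=2n+m$, the hypothesis says that this number is nonnegative.

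\emph{Nonzero zeros of $U_{k-1}$.} Let $v$ be a coordinate centered at such a point, and let $\mathcal A=\mathbb C[[v,\xi/v]]$. The expression
\begin{equation}\label{eq:R}
R=\frac{U_{k+1}}{U_k}+\frac{1-y}{U_kU_{k-1}}
\end{equation}
shows that $R$ is a unit of $\mathcal A$. We have $G\in v^{-2}\mathcal A$. Modulo $\mathcal A$, both $J$ and $\xi G$ equal $-\frac b2\,\xi\,U_{k-1}'/(U_kU_{k-1}^2)$. Write $\theta=\sum_i\sigma_i$ with $\sigma_i=\alpha^i\beta^i$. The sum over $j$ in $\Phi$ equals
\[
\prod_{i=1}^g(J-G\sigma_i)=\prod_{i=1}^g\big((J-\xi G)-G(\sigma_i-\xi)\big).
\]
Hence $\Phi\in\sum_Iv^{m-2|I|}\mathcal A\prod_{i\in I}(\sigma_i-\xi)$, where $I$ runs over the subsets of $\{1,\dots,g\}$. Its residue is a combination of the classes $\xi^s\prod_{i\in I}(\sigma_i-\xi)$ with $s+2|I|\geq m+1$. These classes vanish on $S^mC$, by Macdonald's relations \cite[(6.3)]{Mac}.

\emph{The points $t_j\neq0$.} Near $t_j$ the function $R$ is a unit times $t-\tau_j$, and the other factors of $\Phi$ are regular. At $\tau_j$ we have $R=0$ and $U_k^2=y$. Therefore $R'=2U_k'/U_{k-1}$, $J=\frac b2R'$ and $G/J=\gamma$. The residue is $T(\tau_j)$.

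\emph{The point $t=0$, for even $k$.} By \eqref{eq:R}, $R/t$ is a unit of $\mathcal A_0=\mathbb C[[t,\xi/t^2,\theta/t^2]]$. This ring also contains $J$ and $G\theta$. So $\Phi\in t^{m-1}\mathcal A_0$, and every monomial of the residue has degree at least $m/2$ in $\xi$ and $\theta$.

For the last claim, treat $y$ as a complex number near $1$. The integral of $\Phi\,dt/2\pi i$ over a small fixed circle around $0$ is holomorphic in $y$, and substituting $y=e^{-\xi}$ in it gives $T_0$. For $y\neq1$, the function $\Phi$ has order at least $m+1-2g\geq0$ at $t=0$. Its only poles inside the circle are then the two simple roots $\tau$ of $U_k^2=y$, with residues $T(\tau)$.
\end{proof}

\section{Examples and quasihole statistics}

\subsection{Laughlin states}

Let $k=1$ and $u=y/t^2$. Then $R=t(1-u)$, $J=1-u+bu$, $G=u$ and $d_0-m=2n+p$. Theorem~\ref{thm:general} becomes
\[
\ch(V)=y^n\,[u^n]\,(1-u)^{-p-1}\sum_{j=0}^g(1-u+bu)^{g-j}\frac{(-u\theta)^j}{j!}.
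\]
Expand in powers of $b$ and use $[u^{n-i}](1-u)^{g-i-p-1}=\binom{n-g+p}{n-i}$. This gives \eqref{eq:DK} for $c=1$. The map $W\mapsto cW$ pulls $\xi$ and $\theta$ back to $c\xi$ and $c^2\theta$. So \eqref{eq:DK} holds for all $b\geq2$, all $c,n,m$ and all $p\geq-1$. For $p=0$ and $n=g-1$ the rank is $b^g-(b-1)^g$, which shows that the bound $n\geq g$ in Theorem~\ref{thm:filled} is sharp.

The integer state $b=1$ corresponds to $M=-1$. Its higher cohomology vanishes when $n+p\geq g$, by the K\"unneth formula, because then $\deg L(-cW)>2g-2$. Section~\ref{sec:GRR} uses the sign of $M$ only through Theorem~\ref{thm:bundle}, so it gives \eqref{eq:DK} in this case too.

\subsection{Moore--Read states}

Let $k=2$ and $p=0$, so that $m$ is even and $b=2M+2$. The roots of $U_2^2=y$ satisfy $\tau^2=1\pm e^{-\xi/2}$, and $\gamma=\frac1{2b}+\frac1{4\tau^2}$. For $m\geq2g$ and $n\geq m/2+2g-1$, Theorem~\ref{thm:filled} gives
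\[
\ch(V)=\frac{(2b)^g}2\,e^{-\theta/2b}\sum_\pm\big(\pm e^{-\xi/2}\big)^{n-m/2}\big(1\pm e^{-\xi/2}\big)^{m/2}\exp\Big(-\frac\theta{4(1\pm e^{-\xi/2})}\Big).
\]
The denominators cancel because $\theta^{g+1}=0$.

On the sphere we can identify the bundle itself. There $\cL_\lambda$ is the line bundle $\cO(m/2-n_1,0,-n_2)$ on $\mathbb P^{n_1}\times\mathbb P^{n_2}\times\mathbb P^m$, which has no higher direct images. Line bundles on $\mathbb P^m$ have no nontrivial extensions for $m\geq2$. Hence
\[
V\cong\bigoplus_{n_1+2n_2=n}\cO_{\mathbb P^m}(-n_2)^{\oplus\binom{m/2}{n_1}} .
\]
This agrees with the formula above, and with the count of states with $n_1$ unpaired fermions in \cite{RR1}.

\subsection{The first Chern class and the geometric test}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
Put $\psi=U_k/U_k'$ and $\rho=\psi\,U_{k-1}'/U_{k-1}$, so that $d\tau_j/d\xi=-\psi/2$. We use the identities
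\[
U_a(2\cos\phi)=\frac{\sin(a+1)\phi}{\sin\phi},\qquad(4-t^2)U_a''=3tU_a'-a(a+2)U_a .
\]
At $t=t_j\neq0$ they give $U_k=(-1)^{j+1}$, $U_{k-1}=tU_k$, and
\[
\psi=\frac{4-t^2}{(k+2)t},\quad\psi'=\frac{4kt^{-2}-1}{k+2},\quad\rho=\frac{k+1-2kt^{-2}}{k+2},\quad
\psi\rho'=\frac{4\big((k^2+k+1)t^2-3k^2\big)}{(k+2)^2t^4}.
\]
For $m\geq3$ the class $T_0$ contributes neither to the rank nor to $c_1$. The constant term of $T(\tau_j)$ is $(b/2)^g$ times the $j$-th term of $N_m$. The linear term of $\log T(\tau_j)$ is
\[
-\gamma(t_j)\,\theta-\frac\xi2\big(d_0-m+m\rho+(g-1)(1-\psi'-\rho)\big),\qquad\gamma(t_j)=\gamma_1+\frac k{(k+2)t_j^2}.
\]
Substitute $\theta=(m+g-1)\xi-\delta$ and $bd_0=2d-2(M+2)(g-1)+Mm$. The linear term becomes $\gamma(t_j)\delta-(d/b+(2g-2)\varsigma)\xi$. Summing over $j$ gives the formula for $c_1(V)$.

Now let $k\geq2$ and let $m$ be large. Restrict to a plane in a fiber of $S^mC\to\pic^mC$. There $\theta=0$, $T_0=0$ and $\xi^2\neq0$. Remove from all terms the common factor $(b/2)^ge^{-(d_0-m)\xi/2}$. What remains depends only on $k$, $g$, $m$ and the parity of $d_0$. The function $T$ is even, since $kd_0-m=2n$. So the terms $j=1$ and $j=k+1$ are equal. The other terms are exponentially smaller as $m\to\infty$, because $|t_j|<t_1$. Therefore the coefficient of $\xi^2$ in $\log(\ch V/\rk V)$ is
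\[
\frac m8\,(\psi\rho')(t_1)+O(1).
\]
We have $t_1^2=2$ for $k=2$, $t_1^2=(3+\sqrt5)/2$ for $k=3$, and $t_1^2\geq3$ for $k\geq4$. In each case $(k^2+k+1)t_1^2>3k^2$. So the coefficient is nonzero for large $m$, and $\ch(V)$ is not exponential.
\end{proof}

We end with an interpretation in the spirit of \cite{DK}. By the $SU(2)_k$ fusion rules, $N_{m-2}$ and $N_m-N_{m-2}$ count the conformal blocks in which two given quasiholes fuse to spin $0$ and to spin $1$. The numbers $e^{i\pi\gamma_0}$ and $e^{i\pi\gamma_1}$ are the exchange eigenvalues predicted for these two channels \cite{SB}. For the Moore--Read state with $M=1$ they are $i$ and $1$. Thus the coefficient of $\delta$ in $c_1(V)/\rk V$ is the average exchange exponent, and the term $d/b$ is the Aharonov--Bohm term of a charge $1/b$.

For $k=1$ there is a single channel, with $\gamma_0=1/b$, and the Chern character is exponential. For $k\geq2$ the geometric test fails on $S^mC$ for large $m$, although Read--Rezayi states are expected to be topological. This suggests that on a parameter space containing the diagonals, the test detects abelian statistics.

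\end{document}
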